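\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\h}{\mathfrak{h}}\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}\newcommand{\z}{\mathfrak{z}}\newcommand{\w}{\mathfrak{w}}
\newcommand{\vf}{\mathfrak{v}}\newcommand{\kf}{\mathfrak{k}}\newcommand{\tf}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}\newcommand{\lf}{\mathfrak{l}}\newcommand{\rf}{\mathfrak{r}}
\newcommand{\cf}{\mathfrak{c}}\newcommand{\ff}{\mathfrak{f}}\newcommand{\pf}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}\newcommand{\Cal}{\mathcal{C}}\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
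\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Twistorial structures on geodesic orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any geodesic orbit space of dimension at least two admits a nontrivial Riemannian twistorial structure, invariant under the connected isometry group and with harmonic twistor projections. Homogeneity alone is not sufficient.
\end{abstract}
\maketitle

\section*{Introduction}

Riemannian twistorial structures were introduced by Deschamps, Loubeau and Pantilie \cite{DLP} as a common setting for twistorial constructions of harmonic maps, such as those of \cite{Bry}, \cite{BR}. Their main existence result \cite[Theorem 3.11]{DLP} provides a nontrivial invariant structure on each Riemannian symmetric space. The underlying construction \cite[Example 3.10]{DLP} also covers certain quotients of compact semisimple groups with the Killing metric, and Pantilie \cite{Pan2} has since studied manifolds with holonomy in $G_2$. That construction rests on the canonical connection, whose torsion is totally antisymmetric, as the definition demands, only on naturally reductive spaces.

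We show that it is enough for the geodesics to be homogeneous. A connected Riemannian manifold is a \emph{geodesic orbit space} if each geodesic is an orbit of a one-parameter group of isometries \cite{KV}. This class contains all naturally reductive spaces and all weakly symmetric spaces \cite{BKV}. We prove that \emph{any geodesic orbit space of dimension at least two admits a nontrivial Riemannian twistorial structure invariant under the identity component of the isometry group} (Theorem \ref{thm:main}). If the space is compact or naturally reductive, in particular if it is symmetric, we obtain invariance under all isometries. Moreover, for these structures holomorphic functions on the twistor space always pull back to harmonic functions, which is the property characterised in \cite[Theorem 3.4]{DLP}.

The difficulty is to find the connection. The geodesic equation gives a quadratic vector field tangent to the orbits of the isotropy representation, and in Section \ref{s:rep} we describe such vector fields by highest weight arguments. The exceptional modules that appear are familiar from classifications of special classes of geodesic orbit spaces \cite{Rie}, \cite{CNN}, \cite{NZ}, \cite{CCYZ}; of these we use only Riehm's. They are handled in Section \ref{s:go} by connections on bundles strictly larger than the tangent bundle.

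One would like the same statement for all homogeneous Riemannian manifolds. This is false: it fails for metrics on ${\rm Sp}(3)/{\rm Sp}(1)^3$ arbitrarily close to the normal one (Theorem \ref{thm:no}).

\section{Invariant twistorial structures and harmonic maps}\label{s:inv}

Inner products are extended complex bilinearly. A subspace is \emph{coisotropic} if it contains its orthogonal complement. A \emph{Euclidean twistorial structure} on a Euclidean space is a compact complex submanifold, possibly disconnected, of a Grassmannian of its complexification, which is stable under conjugation and consists of coisotropic subspaces.

\begin{defn}[\cite{DLP}]
Let $E=TM\oplus N$ be an orthogonal sum of Riemannian vector bundles over a Riemannian manifold $M$, with projection $\rho:E\to TM$. Let $Y\subseteq{\rm Gr}(E^\C)$ be a bundle of Euclidean twistorial structures which \emph{induces} one on $TM$; that is, $y\cap N^\C=0$ for all $y\in Y$, and $y\mapsto\rho(y)$ is an embedding. Let $\nabla$ be a metric connection on $E$ preserving $Y$, such that the connection $\rho\nabla$ on $TM$ has totally antisymmetric torsion. Let $\Cal_y\subseteq T^\C_yY$ be the sum of the horizontal lift of $\rho(y)$ and the $(0,1)$-tangent space of the fibre. These data form a \emph{Riemannian twistorial structure} if $\Cal$ is involutive.
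\end{defn}

The structure is \emph{nontrivial} if the subspaces $\rho(y)$ are proper, which forces $\dim M\geq2$. It is \emph{invariant} under a group of isometries if the action lifts to $E$ and preserves all the data.

As in \cite[Remark 3.3]{DLP}, we give $Y$ the orthogonal sum of the metric lifted from $M$ and the Grassmannian metric of the fibres; then $\Cal$ is coisotropic. We call the structure \emph{harmonic} if any local function $f$ on $Y$ with ${\rm d}f(\Cal)=0$ is harmonic. The projection onto a local twistor space, endowed with any K\"ahler metric, is then a harmonic map \cite{Lou}.

\begin{lem}\label{lem:har}
Suppose that each $y\in Y$ is fixed by a group of automorphisms of the structure with no nonzero fixed vector in $T^\C_yY/\Cal_y$. Then the structure is harmonic.
\end{lem}
\begin{proof}
Let $F$ be the real skew-adjoint endomorphism of $TY$ equal to $-{\rm i}$ on $\Cal^\perp$ and to $0$ on $\Cal\cap\overline\Cal$. If ${\rm d}f(\Cal)=0$ then ${\rm grad}f={\rm i}F\,{\rm grad}f$. As the Hessian is symmetric, taking divergences gives $\Delta f=-{\rm i}\,{\rm d}f({\rm div}F)$. The vector field ${\rm div}F$ is invariant under automorphisms, so it lies in $\Cal$.
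\end{proof}

The following construction extends that of the Bismut connection \cite{Bis}.

\begin{prop}\label{prop:two}
Let $C$ be an involutive coisotropic proper subbundle of $T^\C M$. Then $M$ has a Riemannian twistorial structure with two-point fibres, inducing $\{C,\overline C\}$ and invariant under all isometries preserving $C$.
\end{prop}
\begin{proof}
Put $W=C^\perp$ and write $TM=D\oplus V$, with $D^\C=W\oplus\overline W$ and $V^\C=C\cap\overline C$. Give $D$ the complex structure with $D^{0,1}=W$. For sections $w,w'$ of $W$, the expression $\ip{\nabla^M_Xw}{w'}$ is tensorial and skew in $w,w'$. By the Koszul formula it vanishes for $X\in W$, because $[W,W]\subseteq C$. Hence it equals $\tau(X,w,w')$ for a unique real $3$-form $\tau$ lying in the sum of $(\overline W\oplus V^\C)^*\wedge\Lambda^2W^*$ and its conjugate. Write
$$\nabla^M-\tau=(\nabla^D\oplus\nabla^V)+B-B^*,$$
where $B$ is a one-form with values in ${\rm Hom}(V,D)$. By the choice of $\tau$, the connection $\nabla^D$ is Hermitian.

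Let $E=D\oplus(V\otimes\C)=TM\oplus V$, a Hermitian bundle. After extending $\nabla^V$ and $B$ complex linearly, the right-hand side above defines a Hermitian connection $\nabla$ on $E$, with $\rho\nabla=\nabla^M-\tau$ on $TM$. As $\rho$ maps $E^{0,1}$ isomorphically onto $C$, we may take $Y=\{E^{0,1},E^{1,0}\}$.
\end{proof}

Now let $M=G/H$, with $H$ compact and $\h$ acting faithfully on an $H$-invariant complement $\m$. We write $E$ and $Y_0$ for the fibres at the origin. Invariant metric connections correspond to $H$-equivariant linear maps $\Lambda:\m\to\so(E)$. The Levi-Civita connection is given by $\Lambda^M(X)X'=\frac12[X,X']_\m+U(X,X')$, where
$$2\ip{U(X,X')}{X''}=\ip{[X'',X]_\m}{X'}+\ip{X}{[X'',X']_\m}.$$
Put $Q(X)=U(X,X)$. The torsion condition reads
\begin{equation}\label{e:skew}
\rho\Lambda(X)X=Q(X)\qquad(X\in\m).
\end{equation}
It is preserved when a linear map $\Lambda$ is averaged over $H$.

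If $\xi$ acts skew-adjointly on a space $F$, let $F_{\geq0}(\xi)$ and $F_{>0}(\xi)$ be the sums of the eigenspaces of $-{\rm i}\xi$ in $F^\C$ with nonnegative and with positive eigenvalues. They are orthogonal complements of each other. The use of such gradings follows \cite{BR}.

\begin{lem}\label{lem:grad}
Let $Y_0$ be an $H$-invariant Euclidean twistorial structure on an orthogonal $H$-module $E\supseteq\m$, inducing one on $\m$ and consisting of finitely many $H$-orbits, all open. Let $\Lambda$ be equivariant, satisfy \eqref{e:skew}, and have values tangent to $Y_0$. Suppose that for each $y\in Y_0$ there is $\xi\in\h\setminus\{0\}$ with
$$\rho(y)=\m_{\geq0}(\xi),\qquad\Lambda(\rho(y))\,y\subseteq y.$$
Then these data give a nontrivial, harmonic, $G$-invariant Riemannian twistorial structure.
\end{lem}
\begin{proof}
The stabiliser $\pf$ of $y$ in $\h^\C$ is also that of $\rho(y)$, so it contains $\h_{\geq0}(\xi)$. For $X\in\rho(y)$, the fundamental vector of $X$ at $y$ differs from the horizontal lift of $X$ by the vertical vector induced by $\pm\Lambda(X)$, which has type $(0,1)$. So the submersion $a\mapsto ay$ pulls $\Cal$ back to the left invariant distribution on $G$ given by $\mathfrak q=\pf\oplus\m_{\geq0}(\xi)$. This is a subalgebra, since $\pf$ preserves it and it contains $\g_{\geq0}(\xi)$. Finally, $\exp(\R\xi)$ fixes $y$ and fixes no nonzero vector of $\g^\C/\mathfrak q$, so Lemma \ref{lem:har} applies.
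\end{proof}

\section{Quadratic vector fields tangent to orbits}\label{s:rep}

Here $\h$ is a compact Lie algebra, modules are real and orthogonal unless complexified, and $\h_Z$ is the annihilator of a vector $Z$. For semisimple $\h$ we fix a Cartan subalgebra $\tf$, positive roots, and Chevalley vectors $e_\gamma$ with $e_{-\gamma}$ the Hermitian adjoint of $e_\gamma$. We put $\h_\gamma=\C e_\gamma$ if $\gamma$ is a root, and $\h_\gamma=0$ for any other weight. Orthogonality of weights refers to the Killing form.

The complexification of an irreducible module is either an irreducible $V$ with an invariant symmetric form, or $V\oplus\overline V$, where $V$ is irreducible, has no such form, and so is isotropic. We often use the following standard fact.
\begin{itemize}
\item[(T)] A tensor product of two irreducible complex modules is generated by the product of a highest and a lowest weight vector.
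\end{itemize}

\begin{lem}\label{lem:dec}
Let $Q(X)=U(X,X)$, with $U$ symmetric, be an equivariant quadratic vector field on a module $\m$, such that $Q(X)\in\h X$ for all $X$. Let $\m=\bigoplus\m_j$ be an orthogonal sum of submodules. Then there are equivariant linear maps $J^j:\m_j\to\bigoplus_{i\neq j}\so(\m_i)$ such that
\begin{equation}\label{e:dec}
Q(X)=\sum_j\bigl(Q(X_j)+J^j_{X_j}X\bigr).
\end{equation}
If $\h$ is semisimple and $\m_j$ is irreducible, then $Q|_{\m_j}=0$, and $J^j_ZX\in\h_ZX$ for all $Z\in\m_j$ and $X\perp\m_j$.
\end{lem}
\begin{proof}
As $Q$ preserves submodules, $U(\m_i,\m_j)\subseteq\m_i+\m_j$. Let $J^j_ZX_i$ be the $\m_i$-component of $2U(Z,X_i)$. Then \eqref{e:dec} holds, and $J^j_Z$ is skew because $Q(Z+X_i)$ and $Q(X_i)$ are orthogonal to $X_i$. If $D$ is multiplication by $t_j\neq0$ on each $\m_j$, then $D^{-1}Q(DX)\in\h X$ is the sum \eqref{e:dec} with its $j$-th term multiplied by $t_j$. Hence each term lies in $\h X$. It remains to prove $U=0$ when $\h$ is semisimple and $\m$ is irreducible and nontrivial.

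Let $v\in V\subseteq\m^\C$ be a highest weight vector, of weight $\lambda$. The zero weight part of $Q(v+\bar v)$ gives $U(v,\bar v)\in\h_{-\lambda}v+\h_\lambda\bar v$, which vanishes unless $\lambda$ is a root. If it is, then $\m^\C=V$, and $v,e_{-\lambda}v,\bar v$ span a three-dimensional $\mathfrak{sl}_2$-module $A$. By (T), $U$ maps $S^2A$ to $A$, and any such equivariant map is zero. So in all cases $U(V,\overline V)=0$, by (T).

We are left with $\m^\C=V\oplus\overline V$, where $\lambda$ is not a root. The cyclic sum of $u=\ip{U(\cdot,\cdot)}{\cdot}$ vanishes, so $U(V,V)\subseteq\overline V$. Let $v'\in V$ have the lowest weight $\lambda'$, and suppose $U(v,v')\neq0$. Tangency at $v+v'+\bar v+\bar v'$ shows that one of $\alpha=2\lambda+\lambda'$ and $\alpha'=\lambda+2\lambda'$ is a root (neither is zero, as $|\lambda|=|\lambda'|$). They are Weyl conjugate, so both are roots.

Put $n=\ip{\lambda}{\alpha^\vee}$. From $|\alpha-2\lambda|=|\lambda|$ we get $3|\lambda|^2=(2n-1)|\alpha|^2$. By Cauchy--Schwarz and $\lambda\neq\alpha$, this forces $n=1$. Thus $v''=e_{-\alpha}v$ has the extremal weight $-\lambda-\lambda'$, and $v,v''$ span a two-dimensional module for the $\mathfrak{sl}_2$ of $\alpha$. This $\mathfrak{sl}_2$ annihilates $v'$, because $\lambda'\perp\alpha$. By symmetry of $U$ we obtain $u(v,v'',v')=0$. Likewise $\alpha'$ gives $u(v',v'',v)=0$. Hence $u(v,v',v'')=0$, that is, $U(v,v')=0$. Now apply (T).
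\end{proof}

For the rest of this section, $\h$ is semisimple, $\z$ is a nontrivial irreducible module, $\vf=\bigoplus\vf_i$ is an orthogonal sum of irreducible modules, and $J:\z\to\so(\vf)$ is a nonzero equivariant map satisfying
\begin{equation}\label{e:G}
J_ZX\in\h_ZX\qquad(Z\in\z,\ X\in\vf).
\end{equation}
This is the condition in Gordon's criterion \cite{Gor}: it implies that the two-step nilpotent group defined by $J$ is a geodesic orbit space.

By \eqref{e:G}, $J_Z$ preserves each $\h_Z$-submodule, and $J_Zx\in\h_Z^\C x+\h_Z^\C\bar x$ for $x\in\vf^\C$. Also, let $x_a$ be unit weight vectors, of weights $\nu_a$, in the complexifications of mutually orthogonal $\h_Z$-submodules. Apply \eqref{e:G} to $\sum(x_a+\bar x_a)$ and pair with $\bar x_a$. This gives a single $\eta\in\tf$ such that
\begin{equation}\label{e:wt}
\ip{J_Zx_a}{\bar x_a}=\nu_a(\eta)\quad\text{for all }a.
\end{equation}

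\begin{lem}\label{lem:quat}
Let $\kf=\h_Z$, and let $F\subseteq\vf^\C$ be an isotropic irreducible complex $\kf$-module with $J_ZF=\overline F$. Then twice the highest weight of $F$ is a root $\alpha$ of $\kf$, and $e_\alpha$ has rank one on $F$. If $x\neq0$ is orthogonal to $F\oplus\overline F$ and $\alpha^\vee x=nx$ with $n>0$, then $n=1$ and $e_{-\alpha}x\in\kf^\C\bar x$.
\end{lem}
\begin{proof}
The operator $J_Z$ commutes with $\kf$, and $0\neq J_Zv\in\kf^\C\bar v$ for a highest weight vector $v\in F$. So twice the weight of $v$ is a root $\alpha$. Only the long roots of type $C_r$, $r\geq1$, are twice a weight. Hence the real form of $F\oplus\overline F$ is $\Hq^r$, on which $\kf$ acts through an ideal $\spf(r)$. On it, $J_Z$ is right multiplication by some $a\in{\rm Im}\,\Hq\setminus\{0\}$.

The subalgebra $\spf(1)$ of $\alpha$ acts on the first coordinate, and commutes with the annihilator $\cf\subseteq\kf$ of that coordinate. Apply \eqref{e:G} to $(q,0,\ldots,0)+X$, with $q\neq0$ and $X\perp\Hq^r$. This gives $J_ZX-(qaq^{-1})X\in\cf X$. Varying $q$, we get $\spf(1)X\subseteq\cf X$. So $0\neq e_{-\alpha}x\in\cf^\C x+\cf^\C\bar x$, and we compare eigenvalues of $\alpha^\vee$.
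\end{proof}

Let $S_n$ be the $\spf(n)$-module of traceless Hermitian quaternionic matrices.

\begin{prop}\label{prop:cl}
Write $\h=\s\oplus\h'$, where $\s$ is a simple ideal acting nontrivially on $\z$. Then $\h'$ acts trivially on $\z$, and one of the following holds.
\begin{itemize}
\item[(a)] $\z\cong\s$, and $J_Z=c_iZ$ on $\vf_i$, with $c_i\in\R$. The $c_i$ can be taken equal if ${\rm rank}\,\s\geq2$. The same holds if all simple ideals of $\h$ have rank one and $\vf$ contains the adjoint module of each simple ideal of $\h'$.
\item[(b)] $\h'$ acts trivially on $\s\vf$, and $(\s,\z,\s\vf)$ is $(\su(n),\Lambda^2\C^n,\C^n)$ with $3\leq n\neq4$, or $(\su(4),\R^6,\C^4\oplus(\R^6)^{\oplus p})$ with $p\geq0$, or $(\spf(n),S_n,\Hq^n)$ with $n\geq2$.
\item[(c)] $\z=\R^7$, and $\s$ is $\spin(7)$ or $\g_2$. For $\spin(7)$, $\s\vf$ is a sum of copies of $\R^8$ and $\R^7$, and $J_Z$ is one fixed multiple of Clifford multiplication on the former and zero on the latter. For $\g_2$, $\s\vf$ is a sum of copies of $\R^7$, on which $J_Z$ is one fixed multiple of the cross product. Each $\vf_i$ contains at most six such copies.
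\end{itemize}
\end{prop}
\begin{proof}
Call $\vf_i$ \emph{active} if $J$ is nonzero on it; then $\s$ acts nontrivially on it. Let $\zeta\in\z^\C$ be a highest weight vector, of weight $\mu$, and put $A=J_{\bar\zeta}$. For $x\in\vf^\C$ of weight $\nu$ we have
\begin{equation}\label{e:A}
Ax\in\h_{-\mu}x+\h_{2\nu-\mu}\bar x.
\end{equation}
(If $2\nu=\mu$, a multiple of $\bar x$ is excluded by $\ip{Ax}{x}=0$.) Let $\vf_1$ be any active summand. By (T), some irreducible $V\subseteq\vf_1^\C$ has a unit highest weight vector $v$ with $Av\neq0$. Let $\lambda$ be its weight.

\smallskip
\emph{Case 1: $\mu$ is not in the root lattice.} Then $V$ is not self-dual, and each $J_Z$ maps $V$ to $\overline V$. Choose $Z$ and an irreducible $\h_Z$-module $F\subseteq V$ with $J_ZF\neq0$. Since $V\cap\overline V=0$, Lemma \ref{lem:quat} shows that $e_\alpha$ has rank one on the whole of $V$. An irreducible semisimple algebra of complex matrices containing an element of rank one is $\mathfrak{sl}(V)$ or $\spf(V)$ (see \cite{GQS}). So $\h$ acts on $\vf_1=\C^n$ through an ideal $\su(n)$, with $n\geq3$. As $\z$ embeds in the antilinear part $\Lambda^2\C^n$ of $\so(\vf_1)$, this ideal is $\s$, and $\z$ is as in (b).

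Now $\h_Z=\s_Z\oplus\h'$, and after conjugation $\alpha$ is the highest root $\theta$ of $\s$. Let $\nu$ be a highest weight of another summand of $\s\vf$. By Lemma \ref{lem:quat}, $\ip{\nu}{\theta^\vee}=1$, and $2\nu-\theta$ is a root or zero. The first condition says that $\nu$ restricts to a fundamental weight $\omega_k$ of $\s$. The second then forces $n=4$ and $\nu=\omega_2$. This is (b).

\smallskip
\emph{Case 2: $\mu$ is in the root lattice and is not a root.} We show that this is impossible. By inspection of the root systems of rank at most two, $2\mu$ is neither a root nor a sum of two roots. Hence $\h^\C\zeta\cap\h^\C\bar\zeta=0$. So for $Z=\zeta+\bar\zeta$ and $\kf=\h_Z$ we have $\kf^\C=\ker\mu\oplus\bigoplus_{\gamma\perp\mu}\h_\gamma$. As $J_Zv=Av\neq0$, the weight $\alpha=2\lambda-\mu$ is a root orthogonal to $\mu$, and $J_Zv\in\h_\alpha\bar v$.

The $\kf$-module $F$ generated by $v$ is irreducible. It is isotropic, because all its weights have inner product $|\mu|^2/2$ with $\mu$. Lemma \ref{lem:quat}, together with $\ip{e_{-\alpha}x}{x}=0$, gives:
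\begin{itemize}
\item[($*$)] If $\nu$ is a weight of $V$ with $\ip{\nu}{\alpha^\vee}>0$, then $\ip{\nu}{\alpha^\vee}=1$, and either $\nu\in\{\lambda,\alpha-\lambda\}$ or $2\nu-\alpha$ is a root orthogonal to $\mu$.
\end{itemize}
Suppose that a root $\beta\perp\alpha$ has $m=\ip{\lambda}{\beta^\vee}>0$. Since $2s_\beta\lambda-\alpha=s_\beta\mu$ is not a root, ($*$) gives $s_\beta\lambda=\alpha-\lambda$. So $\mu=m\beta$, with $m\geq2$. But then $\nu=\lambda-\beta$ violates ($*$).

Thus $\mu$ is orthogonal to $\alpha$ and to all roots orthogonal to $\alpha$. These roots span the space of weights unless $\alpha=\ep_p-\ep_q$ lies in a factor $A_{n-1}$ with $n\geq3$. In that case $\mu$ is a multiple of $\ep_p+\ep_q$, so $\lambda=a\ep_p+(a-1)\ep_q$ with $a\in\mathbb Z$. Applying ($*$) to the Weyl conjugates of $\lambda$ gives $|a|,|a-1|\leq1$. Hence $\mu=\pm(\ep_p+\ep_q)$, which is not in the root lattice.

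\smallskip
\emph{Case 3: $\mu=\theta$ is the highest root of $\s$.} Identify $\z$ with $\s$. Suppose that $\alpha=2\lambda-\theta$ is a root. Then $\ip{\alpha}{\theta^\vee}$ is even and nonnegative, so $\alpha=\theta$ or $\alpha\perp\theta$. In the first case $V$ is adjoint. In the second, $v$ generates $\C^2\otimes\C^2$ under the $\mathfrak{sl}_2$'s of $\theta$ and $\alpha$, and this space contains the weight $-\lambda$. In both cases $V$ has an invariant symmetric form, so $V=\overline V$ and $e_\alpha\bar v\in\C e_{-\theta}v$. Thus \eqref{e:A} always gives $Av=c\,e_{-\theta}v$. By (T), $J_Z=cZ$ on $V$, and $c$ is real because both operators are skew-Hermitian.

Take $Z\in\tf\cap\s$ regular in $\s$, so that $\h_Z=\tf+\h'$. If ${\rm rank}\,\s\geq2$, choose a root $\beta$ of $\s$ which is not twice a weight. For each $\vf_i\subseteq\s\vf$, choose a weight vector $x\in\vf_i^\C$ with $e_{-\beta}x\neq0$. The weights of $x$ and $e_{-\beta}x$ are neither equal nor opposite on $\tf\cap\s$. So \eqref{e:wt} applies to all these vectors at once, and gives $c_i\beta(Z)=\beta(\eta)$.

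Under the alternative hypothesis in (a), choose $X$ whose component in the adjoint module of each simple ideal of $\h'$ is a nonzero element of $\tf$, and which has a nonzero component in each weight space of each $\vf_i^\C\subseteq(\s\vf)^\C$. Then \eqref{e:G} gives $J_ZX=\eta X$ with $\eta\in\tf$, and $c_i\theta(Z)=\theta(\eta)$ follows. This proves (a).

\smallskip
\emph{Case 4: $\s$ has two root lengths and $\mu$ is its highest short root.} Let $\beta$ be the simple root for which $\tau=\mu+\beta$ is a root. Then $\tau$ is long, and $\ip{\beta}{\mu^\vee}$ is $1$ for $G_2$ and $0$ otherwise. The zero weight space $\z_0$ of $\z$ is annihilated by the long root vectors. We claim that
\begin{equation}\label{e:small}
\ip{\lambda-\beta}{\mu^\vee}\leq1.
\end{equation}

If $V=\overline V$, then (T) gives $Z\in\z_0$ with $\ip{J_Zv}{\bar v}\neq0$. This number changes sign on interchanging $v$ and $\bar v$, so no product of reflections in long roots sends $\lambda$ to $-\lambda$. Outside $G_2$, each short root is half the sum of two orthogonal long roots. Hence $\lambda$ can be a root only if $\s=\g_2$ and $\lambda=\mu$, and then \eqref{e:small} holds.

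Suppose that \eqref{e:small} fails, and let $\nu$ be $\lambda$ or $\lambda-\beta$. Then $\lambda$ is not a root, so $\nu\neq\mu$; also $\ip{\nu}{\mu^\vee}\geq2$. If $\alpha=2\nu-\mu$ were a root, both $\ip{\alpha}{\mu^\vee}$ and $\ip{\mu}{\alpha^\vee}$ would be even and positive, giving $\alpha=\mu$ and $\nu=\mu$. So \eqref{e:A} gives $Av=c\,e_{-\mu}v$ with $c\neq0$, and $Ae_{-\beta}v\in\C x$, where $x=e_{-\mu}e_{-\beta}v$. As $A$ commutes with $e_{-\beta}$, the vector $x'=e_{-\tau}v$ lies in $\C x$.

Put $a=\ip{\lambda}{\beta^\vee}$. We have $e_\mu e_{-\beta}v=0$ and $[e_\mu,e_{-\tau}]=\pm e_{-\beta}$, and $\tau$ involves every simple root of $\s$. Therefore
$$|x|^2=a\ip{\lambda-\beta}{\mu^\vee}\geq2a,\qquad|x'|^2=\ip{\lambda}{\tau^\vee}\geq\max(a,1),\qquad|\ip{x'}{\bar x}|=a.$$
As $0\neq x'\in\C x$, we get $a>0$ and $a^2\geq2a^2$. This proves \eqref{e:small}.

Since $\mu^\vee$ is the highest coroot, \eqref{e:small} excludes $F_4$. It also shows that, as an $\s$-module, $V$ is a multiple of the standard module of $C_n$ $(n\geq2)$, of the spin module of $B_n$ $(n\geq3)$, or of $\C^7$ for $G_2$. In each case $\z^\C$ occurs exactly once among the endomorphisms of that module.

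\emph{Type $C_n$.} Here $\z=S_n$, and $J_Z=cIZ$ on $\vf_1$, for some $c\neq0$ and an invariant complex structure $I$. Write $(\vf_1,I)=\C^{2n}\otimes V'$. Take $Z$ diagonal with distinct nonzero entries $Z_p$. Then $\h_Z=\spf(1)^n\oplus\h'$, and $\C^{2n}$ splits into $n$ planes, with orthonormal bases $u_p,u'_p$. Suppose that $b,b'\in V'$ are orthonormal, and put $x_p=u_p\otimes b+u'_p\otimes b'$. For $\xi\in\h_Z$, the Hermitian product of $\xi x_p$ with $x_p$ does not depend on $p$. So \eqref{e:G} at $x_1+x_2$ gives $Z_1=Z_2$, a contradiction. Hence $\vf_1=\Hq^n$.

Apply \eqref{e:G} to $(q,1,\ldots,1)+X$, with $X\perp\vf_1$, and vary $q$. This gives $\xi X\in\h'X$ for $\xi$ in the first $\spf(1)$, and so, by conjugation, for all $\xi\in\s$. If $e_{-\mu}$ were nonzero on a weight vector orthogonal to $\vf_1$, its weight $\nu$ would satisfy $\nu-\mu=\pm\nu$ on $\tf\cap\s$. This is impossible, so $\s\vf=\vf_1$ and (b) holds.

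\emph{Types $B_n$ and $G_2$.} For $B_n$, Schur's lemma gives $J_Z^2=-c|Z|^2$ on $\vf_1$, with $c>0$. So, after rescaling, $\vf_1\oplus\z$ defines a geodesic orbit group of Heisenberg type. By Riehm's theorem \cite{Rie}, the centre of such a group has dimension at most $7$. Thus $n=3$.

All irreducible modules of $\spin(7)$ and $\g_2$ are of real type. Hence $\vf_i=V_i\otimes_\R M_i$, with $\s$ acting on $V_i$ and $\h'$ on $M_i$. On $\vf_i$ we have $J_Z=j_i(Z)\otimes1$, where $j_i$ is a multiple of the Clifford or cross product if $V_i\cong V_1$, and zero otherwise. Apply \eqref{e:G} to $\sum X_i\otimes b_i$ and project onto $\bigoplus V_i\otimes b_i$. This shows that \eqref{e:G}, and so \eqref{e:wt}, holds for $\s$ alone on $\bigoplus V_i$.

Take $0\neq Z\in\z_0$, so that $\s_Z$ is $\so(6)$ or $\su(3)$. Let $\nu$ be the highest weight of $V_1$. For this weight the left side of \eqref{e:wt} is nonzero, by (T). It follows that $j_i=j_1$ whenever $V_i\cong V_1$, and that $\nu$ is not a weight of any other $V_i$. For $\g_2$ this leaves only the trivial module. For $\spin(7)$ it leaves the modules of ${\rm SO}(7)$. Any of these other than $\R$ and $\R^7$ has the weights $\ep_1+\ep_2$ and $\ep_3$. They lie in orthogonal $\so(6)$-submodules, distinguished by the centre of ${\rm SO}(6)$, and their sum is $2\nu$. This contradicts \eqref{e:wt}.

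Finally, suppose that $V_i$ is nontrivial and $\dim M_i\geq7$. Choose $X_i\in\vf_i={\rm Hom}(M_i,V_i)$ such that $X_iX_i^*$ has simple spectrum. If $\xi X_i=J_ZX_i$, then the skew operator $\xi_\s-j_i(Z)$ commutes with $X_iX_i^*$, and so vanishes. As $\s\cap j_i(\z)=0$ in $\so(V_i)$, both terms vanish. So $\vf_i$ is not active, and \eqref{e:G} at $X_i+X_1\otimes b_1$ gives $j_1(Z)X_1=0$ for every $X_1$. This contradiction completes (c).
\end{proof}

\section{Geodesic orbit spaces}\label{s:go}

We need the following two Euclidean twistorial structures. They come from the classical transitive actions of ${\rm Spin}(7)$ and $G_2$ on the quadrics of dimensions six and five (see \cite{Oni}, and compare \cite[Proposition 2.1]{Pan2}).

\begin{exm}\label{exm:oct}
We embed $\s$ in $\hat\s=\s\oplus\R^7$, and choose $\xi\in\s$ and $\hat\xi\in\hat\s$, written in the standard Cartan coordinates of $\hat\s$.

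1) For $\s=\spin(7)$, let $\hat\s=\so(8)$. It acts on $\R^7\oplus\R$, and on the half-spin module $\R^8$ whose weights have an odd number of minus signs. An element $Z\in\R^7\subseteq\hat\s$ has zero compression to $\R^7$, and acts on $\R^8$ by a nonzero multiple of Clifford multiplication. Put $\xi=(1,1,1,0)$ and $\hat\xi=(1,1,1,1)$.

2) For $\s=\g_2$, let $\hat\s=\spin(7)$, acting on its spin module $\R^7\oplus\R$. The compression of $Z\in\R^7\subseteq\hat\s$ to $\R^7$ is a multiple of the cross product. It is nonzero, as otherwise these elements would generate $\so(8)$. Put $\xi=(2,-1,-1)$ and $\hat\xi=(2,0,0)$.

On the weights of each of these modules $F$, the element $\hat\xi$ takes the values $\pm1$, with the sign of $\xi$ wherever $\xi\neq0$. On $\R^7\oplus\R$ the kernel of $\xi$ is a plane containing $\R$. So the projection that forgets the summand $\R$, if there is one, maps $F_{\geq0}(\hat\xi)$ isomorphically onto the nonnegative part of $\R^7$ or $\R^8$ for $\xi$.

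Inspection of the roots gives $\hat\s_{\geq0}(\xi)\subseteq\hat\s_{\geq0}(\hat\xi)$. The subalgebras $\s_{\geq0}(\xi)$ and $\hat\s_{\geq0}(\hat\xi)$ are maximal parabolic, of the same codimension ($6$ or $5$). Hence the groups of $\s$ and $\hat\s$ have the same orbit through $F_{\geq0}(\hat\xi)$, and the projection embeds this orbit. The orbit is stable under conjugation, as $-\hat\xi$ is conjugate to $\hat\xi$.
\end{exm}

\begin{thm}\label{thm:main}
Any geodesic orbit space $M$, with $\dim M\geq2$, admits a nontrivial harmonic Riemannian twistorial structure invariant under the identity component of its isometry group. If $M$ is compact or naturally reductive, the structure can be chosen invariant under the whole isometry group.
\end{thm}
\begin{proof}
Write the universal cover as $\widetilde M=G/H$, where $G$ is its full isometry group. A $G$-invariant structure descends to a structure on $M$ invariant under all isometries.

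For $X\in\m$ and $\xi\in\h$, the orbit of $\exp t(X+\xi)$ through the origin is a geodesic if and only if $Q(X)+\xi X=0$ \cite{KV}. So Lemma \ref{lem:dec} applies. If $M$ is naturally reductive with respect to some group, then $\xi$ can be chosen linear in $X$. Averaging over $H$ and changing $\m$, we may then assume $Q=0$.

We use the following known fact (cf.\ \cite{Nik}). If all geodesics are orbits of one-parameter subgroups of a given isometry group, then any vector field invariant under that group is Killing. Indeed, its inner product with the velocity of each geodesic is constant.

\smallskip
\emph{Step 1: $\h$ has nonzero centre $\cf$.} Decompose $\m=\m_0\oplus\bigoplus_L\m_L$, where $\cf\m_0=0$ and $\m_L$ collects the nonzero weights of $\cf$ lying on a line $L$. The two rays of $L$ define a complex structure on $\m_L$, up to sign. In \eqref{e:dec}, comparison of weights gives $J^L=0$, while the values of $J^0$ commute with $\cf$.

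For $X\in\m_j$, let $\Lambda_j(X)$ be the compression of $\Lambda^M(X)$ to $\m_j$. The tensor $\ip{\Lambda_L(\cdot)\cdot}{\cdot}$ has no $(3,0)$-part, again by weights. So, as in Proposition \ref{prop:two}, subtracting a real $3$-form makes each $\Lambda_L(X)$ complex linear. Then $\Lambda(X)=J^0_{X_0}+\sum_j\Lambda_j(X_j)$ satisfies \eqref{e:skew}, and its values preserve $\m_{\geq0}(\xi)$ for every $\xi\in\cf$. The same holds for its average over $H$. Fix $\xi\in\cf\setminus\{0\}$. Lemma \ref{lem:grad} applies to $E=\m$ and the finite set $Y_0=H\cdot\{\m_{\geq0}(\pm\xi)\}$.

\smallskip
From now on $\h$ is semisimple. Its centraliser $\ff$ in $\g$ lies in $\m$. Each element of $\ff$ defines a vector field invariant under the identity component $G^0$. This field is Killing, so it belongs to the centre of $\g$. Thus $\ff$ is the centre of $\g$. In particular $\h\neq0$, for otherwise $\widetilde M$ would be Euclidean with trivial isotropy algebra.

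Decompose $\m$ into irreducible modules $\m_j$, so that $Q(X)=\sum J^j_{X_j}X$. Proposition \ref{prop:cl} applies, with $\z=\m_j$ and $\vf=\m_j^\perp$, whenever $\m_j$ is nontrivial and $J^j\neq0$.

\smallskip
\emph{Step 2: neither {\rm(b)} nor {\rm(c)} occurs.} This includes the case $Q=0$. Let $\af$ be the sum of the simple ideals of rank at least two. If there are none, let $\af$ be the sum of the simple ideals whose adjoint module does not occur in $\m$. If there are none of these either, let $\af=\h$. Then $\af$ is nonzero and $H$-invariant.

If $\af\m_j=0$, the values of $J^j$ commute with $\af$, and we put $\Lambda|_{\m_j}=J^j$. Otherwise, by (a), there is a linear map $\Lambda|_{\m_j}:\m_j\to\af$, possibly zero, such that $\Lambda(Z)$ annihilates $Z$ and equals $J^j_Z$ on $\m_j^\perp$. So $\Lambda$ satisfies \eqref{e:skew} and takes values in the sum of $\af$ and its centraliser in $\so(\m)$. Average it over $H$.

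Fix $\xi\in\af\setminus\{0\}$ and put $Y_0=H\cdot\{\m_{\geq0}(\pm\xi)\}$. This is a complex submanifold, because the stabilisers in $\h^\C$ are parabolic. The centraliser of $\af$ fixes it pointwise. By equivariance, $\Lambda(\m_{\geq0}(\eta))$ preserves $\m_{\geq0}(\eta)$ for every $\eta\in\h$. So Lemma \ref{lem:grad} applies, with $E=\m$.

\smallskip
\emph{Step 3: {\rm(c)} occurs, for an ideal $\s$.} Let $\af=\bigoplus\s_k$ be the sum of the $H$-conjugates of $\s$, and fix identifications $\s_k\cong\s$. These algebras have no nontrivial module of dimension less than $7$. So, by the last assertion of (c), the spaces $\s_k\m$ are mutually orthogonal. They contain no adjoint module of $\s_k$, so every nonzero $J^j$ with $\af\m_j\neq0$ is as in (c).

Write the $\R^7$-isotypic part of $\s_k\m$ as $\R^7\otimes N_k$. Put $N=\bigoplus N_k$ and $E=\m\oplus N$. Thus $\R^7\otimes N_k$ is replaced by $(\R^7\oplus\R)\otimes N_k$, and Example \ref{exm:oct} defines an action of $\hat\af=\bigoplus\hat\s_k$ on $E$.

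As $\s$ has no outer automorphisms, ${\rm Aut}(\af)$ acts on $\bigoplus_k\R^7$. Hence $H$ acts on $N={\rm Hom}_\af(\bigoplus_k\R^7,\m)$. Each element of $H$ is the product of an element of $\exp\af$ and one that permutes the $\s_k$ according to the fixed identifications. The latter acts only by permuting the summands and transforming the multiplicity spaces. Therefore $H$ normalises $\hat\af$ and preserves
$$Y_0=\exp\hat\af\cdot E_{\geq0}(\hat\xi)=\exp\af\cdot E_{\geq0}(\hat\xi),$$
where $\xi$ and $\hat\xi$ now denote the sums of their copies in the factors. By Example \ref{exm:oct}, $Y_0$ is a Euclidean twistorial structure inducing one on $\m$, and $\rho(E_{\geq0}(\hat\xi))=\m_{\geq0}(\xi)$.

If $\af\m_j=0$, then $J^j_Z$ acts on the multiplicity spaces, so it extends to an element $\Lambda(Z)\in\so(E)$ commuting with $\hat\af$. If $\s_k\m_j\neq0$, then (c) gives a linear map $\Lambda|_{\m_j}:\m_j\to\R^7\subseteq\hat\s_k$, possibly zero, such that $\rho\Lambda(Z)$ annihilates $Z$ and equals $J^j_Z$ on $\m_j^\perp$. So \eqref{e:skew} holds. After averaging over $H$, the map $\Lambda$ still takes values in the sum of $\hat\af$ and its centraliser. The centraliser fixes $Y_0$ pointwise. By equivariance, the $\hat\af$-component of $\Lambda$ maps $\m_{\geq0}(\xi)$ into $\hat\af_{\geq0}(\xi)\subseteq\hat\af_{\geq0}(\hat\xi)$. So Lemma \ref{lem:grad} applies.

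\smallskip
\emph{Step 4: {\rm(b)} occurs, for an ideal $\s$.} Then $\h'$ acts trivially on $\m^1=\s\m$. The centraliser $\mathfrak i$ of $\s$ in $\g$ equals $\ff\oplus[\h',\mathfrak i]$. It commutes with $\s\oplus\m^1$, because no irreducible submodule of $\g$ is nontrivial for both $\s$ and $\h'$. So $\mathfrak i$ is an ideal, and $\g/\mathfrak i=\s\oplus\m^1$ as a module.

We claim that $\s$ determines a nonzero submodule $\w\subseteq\m^1$ with the following property. For some orthogonal complex structure on $\w$ there is a homomorphism
\begin{equation}\label{e:hom}
\g\longrightarrow\mathfrak u(\w)\ltimes\w
\end{equation}
which extends the action of $\h$, and whose translation part on $\m$ is the orthogonal projection.

For $\s=\spf(n)$ take $\w=\Hq^n$. The element $-1\in{\rm Sp}(n)$ gives a symmetric decomposition $\g=\kf\oplus\w$. As $U(\w,\w)=0$, the algebra $\kf$ acts skew-adjointly on $\w$. So $Z\in S_n$ acts by $X\mapsto ZXb$, for a fixed $b\in{\rm Im}\,\Hq$, possibly zero. Hence $\kf$ acts within $\su(2n)$, for a suitable complex structure. The corresponding symmetric space is Ricci-flat, and therefore flat. So $[\w,\w]$ acts trivially on $\w$, which gives \eqref{e:hom}.

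For $\s=\su(n)$, let $\g/\mathfrak i=\lf\ltimes\rf$ be a Levi decomposition with $\s\subseteq\lf$. The weights of $\m^1$ are nonzero and shorter than the roots of $\s$. So $\lf$ has the same rank as $\s$, and if $\lf\neq\s$ its long roots form $A_{n-1}$. The only possibilities are $G_2$, with $n=3$, and $B_3$, with $n=4$.

In the first case $\rf$ would be a nontrivial $G_2$-module of dimension $6$, which is impossible. In the second, $\rf$ is a $B_3$-module without zero weight, so it is the spin module $\w=\C^4$. Write $\g=\kf\oplus\w$, using $-1\in{\rm SU}(4)$. The bracket on $\w$ takes values in $\mathfrak i$ and commutes with $\h'$, so it is an $\ff$-valued $\lf$-invariant $2$-form, and vanishes. Thus $\w$ is an abelian ideal, complementary to the subalgebra $\kf$, with $U(\w,\w)=0$. The formula for $\Lambda^M$ now shows that $\w$ defines a parallel distribution, with flat leaves. By de Rham's theorem $\so(\w)\subseteq\h$, a contradiction.

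So $\lf=\s$, and $\rf=\m^1=[\s,\rf]$ is nilpotent. For $n\neq4$, let $\w$ be the orthogonal complement of $[\rf,\rf]$ in $\rf$; it is a sum of complex modules. For $n=4$, let $\w=\C^4$. The copies of $\R^6$ form a proper subalgebra of the nilpotent algebra $\rf$, so $\w\not\subseteq[\rf,\rf]$, and hence $\w\perp[\rf,\rf]$. In both cases the quotient map $\g\to\s\ltimes\w$ gives \eqref{e:hom}. The claim is proved.

Integrating \eqref{e:hom}, we obtain an equivariant Riemannian submersion $P:\widetilde M\to\w$. The distribution $C=({\rm d}P)^{-1}(\w^{0,1})$ is involutive, coisotropic and $G^0$-invariant.

To see that it descends to $M$, take the product of these submersions over the $H$-conjugates of $\s$. This is a Riemannian submersion onto a Euclidean space. Its fibres are connected and tangent to a $G$-invariant distribution, so $G$ acts isometrically on the base. A deck transformation commutes with the connected transitive group $G_1\subseteq G^0$ that lifts the connected isometry group of $M$. So it has constant displacement, acts on the base by a translation, and preserves $C$. Proposition \ref{prop:two} now gives the required structure on $M$. It is harmonic by Lemma \ref{lem:har}, applied on $\widetilde M$, since $\s$ fixes no nonzero vector of $\w$.

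Finally, Step 4 does not arise for compact $M$. In that case $G_1$ has compact Lie algebra and is transitive on $\w$, so it acts on $\w$ by translations. The gradients of the components of $P$ are then $G_1$-invariant, hence Killing, hence parallel. Again $\so(\w)\subseteq\h$, which is impossible as $\h$ preserves a complex structure on $\w$ and $\dim\w>2$. Since Steps 1--3 give $G$-invariant structures, the last assertion of the theorem follows.
\end{proof}

\begin{rem}
Invariance under all isometries is obtained unless $\h$ is semisimple and alternative (b) occurs. We do not decide whether it can be achieved in that case.
\end{rem}

\begin{exm}
The groups of Heisenberg type with Lie algebras $\R^8\oplus\R^7$ and $\R^8\oplus\R^6$ are geodesic orbit spaces which are not naturally reductive (see \cite{Rie}, \cite{NZ}). For the first, $\h=\spin(7)$, and Step 3 gives a structure with $E=TM\oplus\R$ whose fibre is the six-dimensional quadric. For the second, $\h=\su(4)$, and Step 4 gives a structure with two-point fibres and $E$ of rank $20$.
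\end{exm}

\section{Homogeneous spaces without invariant twistorial structures}

Let $M={\rm Sp}(3)/{\rm Sp}(1)^3$. Then $\m=\m_1\oplus\m_2\oplus\m_3$, with $\m_i^\C=U_j\otimes U_k$ for $\{i,j,k\}=\{1,2,3\}$. Here $U_j=\C^2$ is the standard module of the $j$-th factor, with weights $\pm\ep_j$. Let $B$ be a bi-invariant metric on ${\rm Sp}(3)$. The invariant metrics on $M$ are $\sum x_iB|_{\m_i}$, with $x_i>0$.

\begin{thm}\label{thm:no}
If $x_1,x_2,x_3$ are pairwise distinct, then $M$ admits no nontrivial ${\rm Sp}(3)$-invariant Riemannian twistorial structure.
\end{thm}
\begin{proof}
Suppose that $E=\m\oplus N$, $Y_0$ and $\Lambda$ give one. The only equivariant bilinear maps among the $\m_i$ are the multiples of the brackets $\m_i\otimes\m_j\to\m_k$. So there are real numbers $a_i$ with
$$\ip{\Lambda(X_i)X_j}{X_k}=a_iB([X_i,X_j],X_k).$$
The corresponding coefficient of the torsion is $a_i+a_j-x_k$. Total antisymmetry means that $a_k+x_k$ does not depend on $k$. Hence at most one $a_i$ vanishes.

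Let $\lf\subseteq\so(E)$ be generated by $\h$ and $\Lambda(\m)$. Then $\lf^\C$ is tangent to the projective manifold $Y_0$. For generic $\xi\in\tf$, Borel's fixed point theorem gives $y\in Y_0$ fixed by the solvable algebra $\tf^\C+\lf_{>0}(\xi)$. The isotropic space $W=y^\perp$ projects injectively to $\m^\C$ and surjectively to $N^\C$. The kernel of the second projection is $\rho(y)^\perp\neq0$. The weights $\pm\ep_j\pm\ep_k$ of $\m^\C$ are simple. So $N$ is a sum of copies of some, but not all, of the $\m_i$, each taken once.

Suppose $N\neq0$. We can number the summands so that $\m_1$ occurs in $N$, $\m_2$ does not, and $a_3\neq0$. Choose $\xi$ with $\ep_2>\ep_1>0$. The space $W$ meets each weight space of the isotypic component $\m_1^\C\otimes\C^2$ nontrivially. Being isotropic and stable under the positive root vectors, it meets this component in $\m_1^\C\otimes\ell$, for an isotropic line $\ell$. For $X\in\m_3$, the map $\Lambda(X):\m_1\otimes\R^2\to\m_2$ is $[X,\cdot\,]\otimes b$, where $b$ is a nonzero real linear form. So $b(\ell)\neq0$. Since $[(\m_3)_{>0}(\xi),\m_1^\C]=\m_2^\C$, we get $\m_2^\C\subseteq W$, contradicting isotropy. Thus $E=\m$.

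Renumber so that $a_1a_2\neq0$. The space $\Lambda(\m_1)$ generates $\spf(2)$, acting in the standard way on $\m_2\oplus\m_3=\Hq^2$ and trivially on $\m_1$. Comparing its diagonal subalgebra with $\h$ gives $\so(\m_1)\subseteq\lf$. Likewise $\so(\m_2)\subseteq\lf$, and then $\h$ gives $\so(\m_3)\subseteq\lf$. By irreducibility, $\lf$ contains $\m_2\wedge\m_3$ and $\m_1\wedge\m_3$. So $\lf=\so(12)$.

Consequently, $Y_0$ contains the orthogonal complements of all isotropic subspaces of some dimension $d\geq1$ (of one of the two families, if $d=6$). Integrability requires $T(C,C)\subseteq C$ and $R(C,C)C\subseteq C$ for all $C\in Y_0$, where $T$ and $R$ are the torsion and curvature of $\nabla$ (see \cite{OR}, \cite{Pan1}). If $X,X',X''$ span an isotropic subspace, there is $C\in Y_0$ with $X,X'\in C$ and $X''\in C^\perp$. Hence
$$\ip{T(X,X')}{X''}=0,\qquad\ip{R(X,X')X}{X'}=0.$$
As $\Lambda^3\C^{12}$ is irreducible, the first equation gives $T=0$. The second then says that the Weyl tensor of $M$ vanishes. A compact simply connected conformally flat manifold is a sphere \cite{Kui}, whereas $M$ has Euler characteristic $6$.
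\end{proof}

\end{document}
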